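# A short proof of the generalized PGL(2) Bruggeman–Kuznetsov formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bruggeman–Kuznetsov formula with specified local components due to Hu, Petrow and Young. The Bessel transform is obtained from the characters of the finite-dimensional representations of $\mathrm{SL}_2(\mathbb R)$. The spectral weights and the diagonal term both come from one inner product in the Kirillov model, and convergence follows from positivity. We also construct the supercuspidal test functions and evaluate their Kloosterman sums using $\varepsilon$-factors in place of compact induction.

## 1. Introduction

### 1.1. Motivation

The Bruggeman–Kuznetsov formula expresses an average of Hecke eigenvalues, weighted by a function $h$ of the spectral parameter, as a sum of Kloosterman sums weighted by
$$H_\infty(x)=\frac i2\int_{-\infty}^{\infty}\frac{J_{2it}(x)}{\cosh \pi t}\,h(t)\,t\,dt. \tag{1.1}$$
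Extending work of Hu [Hu24], Hu, Petrow and Young [HPY, Thm. 1.8] proved a version that also prescribes the local components at finitely many primes. Their principal example selects a given supercuspidal representation together with at most two others.

Their proof takes its archimedean analysis from the memoir of Knightly and Li [KL13, Ch. 7–8]. At the finite places it uses explicit orthonormal bases of oldforms and explicit matrix coefficients for each type of representation. The supercuspidal example rests on compact induction and minimal vectors. Di Scipio has since proved the opposite-sign and weight two variants [DS26a], and a formula with $p$-adic Bessel transforms that isolates a single supercuspidal [DS26b]. Both papers also build on [KL13].

As in those works, we start from the pre-trace formula and use Zagier's integration over the height of the horocycles (see [Joy90]). The remaining steps are replaced as follows.

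- The transform (1.1) comes from expanding $\cos(\frac x2\operatorname{tr}g)$ in finite-dimensional characters (Lemma 2.3).
- A single number $\kappa_p(\pi)$ gives both the weights and the diagonal term. No Gram–Schmidt basis or table of matrix coefficients is needed (Sections 3.2–3.3).
- Fatou's lemma replaces the extension of test functions in [KL13, Ch. 8] (Section 3.4).
- One cancellation property of $\varepsilon$-factors (Lemma 4.1) replaces compact induction, also at $p=2$.

We use no result of [HPY] and no form of the Kuznetsov formula. The standard facts that we quote are stated in Sections 1.3, 2.1 and 4.1.

Several ideas below are borrowed. Integrating a point-pair invariant along the level sets of the trace is due to Zagier; see [KL13, §7.5.2]. Chamizo and Raboso [CR15] gave a short proof of the classical formula, in which $H_\infty$ is a $J_0$-transform of the point-pair invariant. Thus Lemma 2.3 is known in substance, though we have not seen its proof by characters. The kernel in Section 4.3 is the $p$-adic Bessel function of [GGPS69], which is tied to generalized Kloosterman sums in [DS26b]. Sums of $\varepsilon$-factors are used to compute newforms in [Ass19], and the conductor argument in Lemma 4.1 is close to [ČNS24, Lem. 3.7].

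### 1.2. Statement of results

Let $G=\mathrm{PGL}_2$, $K_p=G(\mathbb Z_p)$ and $K=\prod_pK_p$. Put
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \omega(y)=\begin{pmatrix}0&-y\\1&0\end{pmatrix}.$$
Fix a non-zero $f=\bigotimes_pf_p\in C_c^\infty(G(\mathbb A_{\rm fin}))$. Its level is the least $N$ for which $f$ is bi-$K(N)$-invariant. The hypotheses of [HPY] are the following.

**Geometric Assumptions.**

1. The function $f$ is bi-invariant under $a(\widehat{\mathbb Z}^\times)$.
2. Its support lies in $a(y_0)^{-1}Ka(y_0)$ for some $y_0\in\mathbb Q_+$.

Call $f_p$ a *newform projector* if, for every irreducible generic unitary $\pi$, the operator $\pi(f_p)$ is either zero or an idempotent whose image is the line of the newvector. We do not require the idempotent to be self-adjoint. Call $f_p$ *classical* if $f_p=[K_p:K_0(p^c)]\,1_{K_0(p^c)}$ for some $c\ge0$.

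**Spectral Assumption.** Each $f_p$ is a newform projector or is classical.

We describe the spectral side first. The symbol $\int\cdots d\pi$ denotes the sum over cuspidal representations of $G(\mathbb A)$ that are spherical at infinity, plus $\frac1{4\pi}\sum_\chi\int_{\mathbb R}\cdots dt$ over the Eisenstein representations induced from $\chi|\cdot|^{it}$, with $\chi$ of finite order. Let $t_\pi$ be the spectral parameter and $\lambda_\pi(m)=\lambda_\pi(|m|)$ the Hecke eigenvalues. Let $\mathcal L^*_\pi(1)$ be the leading Laurent coefficient of $\sum_{m\ge1}|\lambda_\pi(m)|^2m^{-s}$ at $s=1$, and set
$$\mathcal L_{\pi_p}(1)=\zeta_p(1)^{-1}\sum_{j\ge0}|\lambda_\pi(p^j)|^2p^{-j},\qquad \zeta_p(1)=(1-p^{-1})^{-1}.$$

Write $V$ for the volume of $G(\mathbb Q)\backslash G(\mathbb A)$. Put $w_0(\pi)=1/(V\mathcal L_\pi^*(1))$ for cuspidal $\pi$, and twice this for Eisenstein $\pi$. If $\pi(f)=0$, let $w(\pi,f)=0$. Otherwise, with $c(\pi_p)$ the conductor exponent, let
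$$w(\pi,f)=w_0(\pi)\prod_{p:\ c(\pi_p)<v_p(N)}\zeta_p(1)\mathcal L_{\pi_p}(1)\prod_{p\|N,\ c(\pi_p)=0}(1-p^{-2}). \tag{1.2}$$
These are the weights of [HPY], because the Hecke relations give $\mathcal L_{\pi_p}(1)=\sum_j\lambda_\pi(p^{2j})p^{-j}$ for unramified $\pi_p$.

On the geometric side, for $m_1,m_2\in\mathbb Q$ and $c\in\mathbb Q_+$, let $H=\prod_pH_p$ with
$$H_p(m_1,m_2;c)=\iint_{\mathbb Q_p^2}f_p\big(n(-x_1)\omega(c^{-2})n(x_2)\big)\psi_p(m_1x_1-m_2x_2)\,dx_1dx_2.$$
The geometric conductor $k(\mathcal F)$ is the greatest common divisor of those $c$ for which $H(\cdot,\cdot\,;c)$ is not identically zero.

Let $\mathcal F_p$ be the set of irreducible generic unitary $\pi$ with $\pi(f_p)\neq0$, and let $\widehat\mu$ be the Plancherel measure. For a newform projector and for a classical $f_p$, respectively, set
$$\delta_p=\int_{\mathcal F_p}\frac{d\widehat\mu(\pi)}{\mathcal L_\pi(1)},\qquad \delta_p=\int_{\mathcal F_p}\dim\pi^{K_0(p^c)}\,d\widehat\mu(\pi).$$
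Finally, put $\delta_\infty=\frac1{4\pi}\int_{\mathbb R}h(t)\,t\tanh(\pi t)\,dt$ and $\delta=\delta_\infty\prod_p\delta_p$.

**Theorem 1.1** (Hu–Petrow–Young). *Suppose that $f$ satisfies the geometric and spectral assumptions. Let $h$ be even and holomorphic in $|\operatorname{Im}t|<1/2$, with $h(t)\ll(1+|t|)^{-b}$ there for some $b>2$. If $m_1,m_2\in\mathbb Z$, $m_1m_2>0$ and $(m_1m_2,N)=1$, then*
$$\int h(t_\pi)w(\pi,f)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}\,d\pi=\delta_{m_1=m_2}\,\delta+\sum_{c\equiv0\ (k(\mathcal F))}\frac{H(m_1,m_2;c)}{c}H_\infty\Big(\frac{4\pi\sqrt{m_1m_2}}{c}\Big). \tag{1.3}$$
*Both sides converge absolutely.*

*Remark.* This class of test functions contains the one in [HPY]. The route through [KL13, Ch. 8] requires a much wider strip; see [HPY, §3.3] and [DS26a, §1.1].

We turn to the supercuspidal example. Let $E/\mathbb Q_p$ be a quadratic extension whose discriminant has valuation $d$. Let $\xi$ be a character of $E^\times$ with $\xi^2\ne1$ that restricts on $\mathbb Q_p^\times$ to the quadratic character attached to $E$. Let $\sigma=\sigma_\xi$ be the corresponding supercuspidal representation of $G(\mathbb Q_p)$. If $p=2$, assume that $c(\sigma)\ge9$.

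With $\eta$ the unramified quadratic character, put $\mathcal F_\xi=\{\sigma,\sigma\otimes\eta\}$, a set of one or two elements. There is one exception. If $p=2$ and $E$ is unramified, put $\mathcal F_\xi=\{\sigma_{\xi\theta}\}$, where $\theta$ runs over the three characters of $E^\times/\mathbb Q_2^\times(1+2\mathcal O_E)\simeq\mathbb F_4^\times$.

Set $k_0=\lceil c(\sigma)/2\rceil$, and let $U$ be the image in $G(\mathbb Q_p)$ of the unit group of the order
$$\begin{pmatrix}\mathbb Z_p&p^{k_0-c(\sigma)}\mathbb Z_p\\p^{k_0}\mathbb Z_p&\mathbb Z_p\end{pmatrix}.$$
Let $\Phi_\sigma$ be the diagonal matrix coefficient of a unit newvector, and put $f_\xi=\overline{\Phi_\sigma}1_U/\|\Phi_\sigma1_U\|_2^2$.

**Theorem 1.2** (cf. [HPY, §§6.2–6.4]). *The function $f_\xi$ is a newform projector with local family $\mathcal F_\xi$, and it satisfies the geometric assumptions at $p$ with $y_0=p^{k_0}$. Its Kloosterman sum $H_p(m_1,m_2;p^k)$ vanishes unless $k\ge k_0$ and $m_1,m_2\in\mathbb Z_p^\times$. In that case*
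$$H_p(m_1,m_2;p^k)=\overline\gamma\,\xi(p)^k\zeta_p(1)f_\xi(1)p^{-d/2}\sum_{\substack{u\in(\mathcal O_E/p^k\mathcal O_E)^\times\\ \operatorname{Nm}u\equiv m_1m_2\ (p^k)}}\xi(u)\,\psi_p\Big(-\frac{\operatorname{Tr}u}{p^k}\Big), \tag{1.4}$$
*where $\gamma$ is the Langlands constant of $(E/\mathbb Q_p,\psi_p)$.*

*Remark.* The sign $\xi(p)^k$ is missing from the formula as printed in [HPY, §6.4]. As a check, take $p$ odd, $E$ unramified, $c(\xi)=1$ and $m_1=m_2=1$. For $k=2,3$ the sum over $u$ equals $(-1)^kS(1,1;p^k)$. The last proposition of that section requires $H_p$ to be a positive multiple of $S(1,1;p^k)$, and $\xi(p)=-1$ supplies the needed sign.

We do not revisit the variants of Theorem 1.1 given in remarks in [HPY], or its application to the large sieve.

### 1.3. Notation, measure normalizations, and standard facts

The character $\psi=\prod_v\psi_v$ of $\mathbb Q\backslash\mathbb A$ has $\psi_\infty(x)=e(-x)$ and $\psi_p(x)=e(\{x\}_p)$. The groups $\mathbb Z_p$, $\mathbb Z_p^\times$, $K_p$ and $K_\infty=\mathrm{PSO}_2(\mathbb R)$ have volume $1$ for their respective Haar measures. On $G^+=\mathrm{PSL}_2(\mathbb R)$ we use $dg=y^{-2}dx\,dy\,dk$ for $g=n(x)a(y)k$, so that $V=\pi/3$. We write $PW$ for the space of Fourier transforms of even functions in $C_c^\infty(\mathbb R)$.

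**(F1) Selberg transform** [Iwa02, §1.8]. For $h\in PW$ there is a bi-$K_\infty$-invariant $f_\infty\in C_c^\infty(G^+)$ with $f_\infty(1)=\delta_\infty$. It acts by the scalar $h(t)$ on every Laplace eigenfunction on $G^+/K_\infty$ with eigenvalue $\frac14+t^2$.

**(F2) Kirillov model** [Cas73], [God18, Ch. 1], [Sch02]. An irreducible generic unitary representation $\pi$ of $G(\mathbb Q_p)$ acts on a subspace of $L^2(\mathbb Q_p^\times,d^\times u)$ containing $C_c^\infty(\mathbb Q_p^\times)$. The action is unitary, and $\pi(n(x)a(y))v(u)=\psi_p(xu)v(yu)$. Put $\mathbf e=1_{\mathbb Z_p^\times}$ and $Sv(u)=v(u/p)$. The newvector is the real-valued function
$$W=\sum_{j\ge0}\lambda_\pi(p^j)p^{-j/2}S^j\mathbf e,\qquad\text{so that}\quad\|W\|^2=\zeta_p(1)\mathcal L_\pi(1).$$
The vectors $S^jW$ with $0\le j\le c-c(\pi)$ form a basis of $\pi^{K_0(p^c)}$. We have $\sum_j\lambda_\pi(p^j)X^j=1/P(X)$ for a polynomial $P$ of degree $\max(2-c(\pi),0)$, and $P=1-\lambda_\pi(p)X+X^2$ if $c(\pi)=0$. Unitarity gives $|\lambda_\pi(p^j)|\le(j+1)p^{j/2}$.

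**(F3) Plancherel inversion** [Wal03]. We have $f_p(g)=\int\operatorname{tr}\big(\pi(g^{-1})\pi(f_p)\big)d\widehat\mu(\pi)$, and $\widehat\mu$ is carried by the generic representations.

**(F4) Fourier coefficients.** For a $K_\infty\times K(N)$-fixed form $\varphi$ in a cuspidal or Eisenstein representation $\pi$, and $m\in\mathbb N$, define $a_\varphi(m)$ by
$$\int_{\mathbb Q\backslash\mathbb A}\varphi(n(x)a(y))\psi(mx)\,dx=\frac{a_\varphi(m)}{\sqrt m}\mathcal W_{t_\pi}(my),\qquad \mathcal W_t(y)=2\Big(\frac{y\cosh\pi t}{\pi}\Big)^{1/2}K_{it}(2\pi y).$$
Here $y>0$, and $\int_0^\infty\mathcal W_t(y)^2\,dy/y=\frac12$ for $|\operatorname{Im}t|<\frac12$ [GR07, 6.576.4]. Eisenstein series are normed in the induced model, and we ignore the null set $t=0$. By Rankin–Selberg theory, a unit newform $\varphi_0$ has $|a_{\varphi_0}(1)|^2=w_0(\pi)$; see [MV10, §2.2], or [PY23, (6.4) and Rem. 3 after Thm. 6.1].

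**(F5) Weil's bound** [IK04, Cor. 11.12]. We have $|S(m,n;p^v)|\le(v+1)(m,n,p^v)^{1/2}p^{v/2}$.

## 2. The unrefined relative trace formula

This section uses only Geometric Assumption (2). Let $\mathcal B(\pi)$ be an orthonormal basis of the $K_\infty\times K(N)$-fixed vectors in $\pi$, and put
$$\Delta_\pi(m_1,m_2)=\sum_{\varphi\in\mathcal B(\pi)}a_{\pi(f)\varphi}(m_1)\overline{a_\varphi(m_2)}.$$

**Proposition 2.1.** *For $h\in PW$ and $m_1,m_2\in\mathbb N$,*
$$\begin{aligned}&2\int_0^\infty\Big(\int h(t_\pi)\Delta_\pi(m_1,m_2)\mathcal W_{t_\pi}(y)^2\,d\pi\Big)\frac{dy}y\\&\quad=\delta_{m_1=m_2}\delta_\infty\int_{\mathbb A_{\rm fin}}f(n(x))\psi(-m_1x)\,dx+\sum_{c\in\mathbb Q_+}\frac{H(m_1,m_2;c)}cH_\infty\Big(\frac{4\pi\sqrt{m_1m_2}}c\Big).\end{aligned}$$

### 2.1. Pre-trace formula

Extend $f_\infty$ by zero to $G(\mathbb R)$ and put $f_{\mathbb A}=f_\infty f$. The spectral decomposition ([KL13, Cor. 6.12], [LPW23, Thm. 2.2]) gives
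$$\sum_{\gamma\in G(\mathbb Q)}f_{\mathbb A}(g_1^{-1}\gamma g_2)=\int h(t_\pi)\sum_{\varphi\in\mathcal B(\pi)}(\pi(f)\varphi)(g_1)\overline{\varphi(g_2)}\,d\pi+R(g_1,g_2), \tag{2.1}$$
absolutely and uniformly on compact sets. The term $R$ comes from the one-dimensional representations and depends only on $\det g_1$ and $\det g_2$. Only finitely many $\pi$ in (2.1) have $t_\pi\notin\mathbb R$, and these have $it_\pi\in(-\frac12,\frac12)$.

### 2.2. Generalized Kloosterman sums

**Lemma 2.2.** *We have $H(\cdot,\cdot\,;c)=0$ unless $c\in y_0\mathbb N$. For $m_1,m_2\in\mathbb N$, the series $\sum_c|H(m_1,m_2;c)|c^{-7/4}$ converges.*

*Proof.* Put $u_i=cx_i$. The argument of $f_p$ in the definition of $H_p$ is represented by the matrix of determinant one
$$\begin{pmatrix}-u_1&-(1+u_1u_2)/c\\c&u_2\end{pmatrix}. \tag{2.2}$$
It lies in $a(y_0)^{-1}K_pa(y_0)$ exactly when $u_1,u_2,c/y_0\in\mathbb Z_p$ and $u_1u_2\equiv-1\pmod{c/y_0}$. This proves the first claim and gives $|H_p|\le\|f_p\|_\infty|cy_0|_p^{-1}$.

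Use this bound at the finitely many primes where $f_p\ne1_{K_p}$. At the other primes, the same computation with $y_0=1$ shows that $H_p$ is a classical Kloosterman sum modulo $p^{v_p(c)}$, with arguments unit multiples of $m_1,m_2$. By (F5), the series is majorized by a convergent Euler product. ∎

### 2.3. The Kuznetsov transform

Putting $s=it$ in (1.1) gives
$$H_\infty(x)=\frac1{2\pi i}\int_{(0)}\frac{\pi s}{\cos\pi s}J_{2s}(x)h(is)\,ds. \tag{2.3}$$
Poisson's integral [Wat44, §3.3] shows that
$$|J_{2s}(x)|\le\sqrt\pi\,(x/2)^{2\operatorname{Re}s}\big/|\Gamma(2s+\tfrac12)|\qquad(\operatorname{Re}s\ge0). \tag{2.4}$$
By Stirling's formula, $J_{2s}(x)/\cos\pi s\ll x^{2\operatorname{Re}s}$ for $0\le\operatorname{Re}s\le\frac38$. For $h$ as in Theorem 1.1 we may therefore shift the contour, and we obtain
$$H_\infty(x)\ll x^{3/4}\int_{(3/8)}|s\,h(is)|\,|ds|. \tag{2.5}$$

**Lemma 2.3.** *For $h\in PW$ and $x>0$,*
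$$H_\infty(x)=\frac x4\int_{G^+}f_\infty(g)\cos\Big(\frac x2\operatorname{tr}g\Big)dg,$$
*where $g$ is represented by a matrix of determinant one.*

*Proof.* We show that both sides equal
$$\sum_{l\ge0}(-1)^l(l+\tfrac12)J_{2l+1}(x)\,h\big(i(l+\tfrac12)\big). \tag{2.6}$$

Move the contour in (2.3) to $\operatorname{Re}s=L\in\mathbb N$. On this line, (2.4) and the recursion for $\Gamma$ give $J_{2s}(x)/\cos\pi s\ll(x/2)^{2L}/\Gamma(2L+\frac12)$. Also $h(is)\ll e^{O(L)}|s|^{-3}$. Hence the integral tends to $0$ as $L\to\infty$, and the poles at $s=l+\frac12$ produce (2.6).

For the right side, let $\rho_l$ be the representation of $G^+$ on binary forms of degree $2l$. If $g$ has eigenvalues $e^{\pm i\theta}$, then $\operatorname{tr}\rho_l(g)=\sin((2l+1)\theta)/\sin\theta$. Jacobi's expansion [Wat44, §2.22]
$$\sin(x\cos\theta)=2\sum_{l\ge0}(-1)^lJ_{2l+1}(x)\cos((2l+1)\theta)$$
holds for all $\theta\in\mathbb C$. Differentiating it in $\theta$ gives
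$$\frac x4\cos\Big(\frac x2\operatorname{tr}g\Big)=\sum_{l\ge0}(-1)^l(l+\tfrac12)J_{2l+1}(x)\operatorname{tr}\rho_l(g).$$
By (2.4), the series converges uniformly for $g$ in compact sets.

It remains to compute $\operatorname{tr}\rho_l(f_\infty)$. The image of $\rho_l(f_\infty)$ lies in the $K_\infty$-fixed line, which is spanned by $v=(X^2+Y^2)^l$. Since
$$(\rho_l(g)v)(0,1)=(g_{21}^2+g_{22}^2)^l=(\operatorname{Im}gi)^{-l},$$
(F1) shows that $\rho_l(f_\infty)v=h(i(l+\frac12))v$. The trace is therefore $h(i(l+\frac12))$. ∎

### 2.4. Proof of Proposition 2.1

In (2.1), take $g_i=n(x_i)a(y/m_i)$ with $y>0$ real. Integrate against $\psi(m_1x_1-m_2x_2)$ over $(\mathbb Q\backslash\mathbb A)^2$, and then against $2\sqrt{m_1m_2}\,dy/y$. The first integration kills $R$. By (F4), the spectral side becomes the left side of the proposition. We split the geometric side by the Bruhat decomposition.

*First cell terms.* Let $\gamma=n(z)a(r)$. It contributes only if $|r|_p=1$ for every $p$, because $f_p$ is supported in a compact group. The support of $f_\infty$ forces $r>0$, so $r=1$. After unfolding the sum over $z$, these terms give
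$$\delta_{m_1=m_2}\int_{\mathbb A_{\rm fin}}f(n(x))\psi(-m_1x)\,dx\cdot2\int_0^\infty\!\!\int_{\mathbb R}f_\infty(n(x))e(xy)\,dx\,dy.$$
Since $f_\infty(n(x))$ is even, the second factor is $f_\infty(1)=\delta_\infty$ by Fourier inversion.

*Second cell terms.* Let $\gamma=n(z_1)\omega(r)n(z_2)$. It contributes only if $r>0$ and every $v_p(r)$ is even. Thus $r=c^{-2}$ with $c\in\mathbb Q_+$. Unfolding the sums over $z_1,z_2$ gives $H(m_1,m_2;c)$ times
$$2\sqrt{m_1m_2}\int_0^\infty\!\!\iint_{\mathbb R^2}f_\infty(g)\,e(m_2x_2-m_1x_1)\,dx_1dx_2\frac{dy}y,\qquad g=g_1^{-1}\omega(c^{-2})g_2. \tag{2.7}$$
Put $\beta=\sqrt{m_1m_2}/c$. Scaled to determinant one, $g$ has entries
$$g_{11}=-m_1x_1/\beta,\qquad g_{22}=m_2x_2/\beta,\qquad g_{21}=y/\beta.$$
Hence the exponential is $e(\beta\operatorname{tr}g)$, and $g$ runs once over $G^+$ up to a null set.

In Iwasawa coordinates $g=n(x')a(y')k_\theta$, the bottom row is $y'^{-1/2}(\sin\theta,\cos\theta)$ with $0<\theta<\pi$, and $\partial g_{11}/\partial x'=g_{21}$. Therefore
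$$c^2\,dx_1dx_2\frac{dy}y=\frac{dg_{11}\,dg_{22}\,dg_{21}}{g_{21}}=\frac{dx'\,dy'\,d\theta}{2y'^2}=\frac\pi2\,dg.$$
The function $f_\infty$ depends only on the sum of the squares of the entries. It is thus unchanged when $g_{11}$ and $g_{22}$ are both negated, and we may replace the exponential by a cosine. By Lemma 2.3, (2.7) equals
$$\frac{\pi\beta}c\int_{G^+}f_\infty(g)\cos(2\pi\beta\operatorname{tr}g)\,dg=\frac1cH_\infty(4\pi\beta).$$
With absolute values inside, (2.7) is $O(c^{-2})$. Lemma 2.2 therefore justifies exchanging the sum over $c$ with the integral over $y$. ∎

## 3. The spectral assumption and the refined formula

In this section $f$ satisfies all the hypotheses of Theorem 1.1.

### 3.1. Local families

**Lemma 3.1.** *If $f_p\neq1_{K_p}$ is a newform projector, then every $\pi\in\mathcal F_p$ has $c(\pi)\ge2$, and hence has newvector $W=\mathbf e$.*

*Proof.* Let $B$ be the Borel subgroup and $K'=a(y_0)^{-1}K_pa(y_0)$. Let $I_s$ be the unramified principal series, with spherical vector $\phi_s(n(x)a(u)k)=|u|_p^{1/2+s}$. Restriction to $K'$ identifies each $I_s$ with $C^\infty((B\cap K')\backslash K')$. On this space the operator $T=I_s(f_p)$ does not depend on $s$.

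Suppose that some $\pi\in\mathcal F_p$ has $c(\pi)\le1$. Then $\pi$ is a subquotient of some $I_s$, so $T\ne0$. For every imaginary $s$, the image of $T$ is then the line of $\phi_s|_{K'}$. Since $\phi_s(1)=1$, this restriction is the same for all imaginary $s$. Its value at $\omega(y_0^{-2})\in K'$ is $|y_0|_p^{-1-2s}$. Hence $|y_0|_p=1$ and $K'=K_p$.

Now $T$ is an idempotent onto the constants and preserves the functions of mean zero. So $T=I_s(1_{K_p})$. By Frobenius reciprocity, $I_s$ contains every irreducible representation of $K_p$ with a non-zero $(B\cap K_p)$-fixed vector. It follows that $f_p-1_{K_p}$ kills every newvector, and so $\pi(f_p)=0$ for ramified $\pi$. Thus $\pi(f_p)=\pi(1_{K_p})$ for all generic unitary $\pi$, and (F3) gives $f_p=1_{K_p}$. ∎

If $p\nmid N$, then $\mathcal F_p$ consists of unramified representations, and it is non-empty by (F3). Consequently $f_p=1_{K_p}$ for all $p\nmid N$.

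### 3.2. Computation of the weights

For $\pi\in\mathcal F_p$, define
$$\kappa_p(\pi)=\langle\pi(f_p)\mathbf e,\mathbf e\rangle.$$

**Lemma 3.2.** *If $f_p$ is a newform projector, or is classical with $c=c(\pi)$, then $\kappa_p(\pi)=\|W\|^{-2}$. If $f_p$ is classical with $c>c(\pi)$, then $\kappa_p(\pi)=1$ for $c\ge2$, and $\kappa_p(\pi)=1-p^{-2}$ for $c=1$.*

*Proof.* For a newform projector other than $1_{K_p}$, Lemma 3.1 gives $W=\mathbf e$, so $\kappa_p(\pi)=1=\|W\|^{-2}$. In every other case, $\pi(f_p)$ is the orthogonal projection onto $\pi^{K_0(p^c)}$.

If $c=c(\pi)$, this space is $\mathbb CW$, and $\langle\mathbf e,W\rangle=1$. If $c\ge2$, it contains $\mathbf e=P(p^{-1/2}S)W$ by (F2).

There remains the case $c=1$, $c(\pi)=0$, in which
$$\mathbf e=W-\lambda_\pi(p)p^{-1/2}SW+p^{-1}S^2W.$$
As $S$ is unitary and $W$ is real, $\langle S^iW,S^jW\rangle$ depends only on $|i-j|$. Exchanging $W$ with $S^2W$ and fixing $SW$ is therefore an isometry of their span. The unit vector $\mathbf e$ is orthogonal to $SW$ and $S^2W$, so its image $\mathbf e'$ is a unit vector orthogonal to $SW$ and $W$. Hence
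$$\kappa_p(\pi)=1-|\langle\mathbf e,\mathbf e'\rangle|^2=1-\mathbf e'(1)^2=1-p^{-2}.\qquad∎$$

**Proposition 3.3.** *For $m_1,m_2\in\mathbb N$ coprime to $N$,*
$$\Delta_\pi(m_1,m_2)=w(\pi,f)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}.$$

*Proof.* We may assume that $\pi(f)\ne0$. Identify the $K_\infty$-fixed vectors of $\pi$ with the restricted tensor product of the Kirillov models, so that $\bigotimes_pW_p$ is a unit newform $\varphi_0$. By uniqueness of Whittaker functionals and of invariant inner products, a pure tensor $\varphi=\bigotimes_pv_p$ satisfies
$$\|\varphi\|=\prod_p\frac{\|v_p\|}{\|W_p\|},\qquad a_\varphi(m)=a_{\varphi_0}(1)\sqrt m\prod_pv_p(-m).$$
Thus
$$\Delta_\pi(m_1,m_2)=w_0(\pi)\sqrt{m_1m_2}\,\prod_p\Big(\|W_p\|^2\sum_v(\pi_p(f_p)v)(-m_1)\overline{v(-m_2)}\Big).$$
By Geometric Assumption (1), we may let $v$ run over an orthonormal basis of the vectors fixed by both $K(p^{v_p(N)})$ and $a(\mathbb Z_p^\times)$.

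For $p\nmid N$ the factor is $W_p(m_1)\overline{W_p(m_2)}$. Together with $\sqrt{m_1m_2}$, these factors give $\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}$.

For $p\mid N$, the value of an $a(\mathbb Z_p^\times)$-fixed vector at the unit $-m_i$ is its inner product with $\mathbf e$. The factor is therefore $\|W_p\|^2\kappa_p(\pi_p)$. By Lemma 3.2, this is the factor at $p$ in (1.2). For a newform projector, both are $1$ by Lemma 3.1. ∎

### 3.3. Computation of the diagonal term

**Proposition 3.4.** *If $m\in\mathbb N$ is coprime to $N$, then $\int_{\mathbb Q_p}f_p(n(x))\psi_p(-mx)\,dx=\delta_p$ for every $p$.*

*Proof.* For classical $f_p$, the integral is $f_p(1)$, which equals $\int\dim\pi^{K_0(p^c)}d\widehat\mu(\pi)$ by (F3). This covers every $p$ dividing $m$.

Now let $f_p$ be a newform projector and $p\nmid m$. For $\pi\in\mathcal F_p$, write $\pi(f_p)=\langle\,\cdot\,,W'\rangle W$. By Geometric Assumption (1), the vector $W'$ is fixed by $a(\mathbb Z_p^\times)$. Hence $W\overline{W'}$ has the constant value $\kappa_p(\pi)$ on $\mathbb Z_p^\times$. By (F3),
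$$f_p(n(x))=\int_{\mathcal F_p}\int_{\mathbb Q_p^\times}\psi_p(-xu)W(u)\overline{W'(u)}\,d^\times u\,d\widehat\mu(\pi).$$
The left side is supported in $p^{-r}\mathbb Z_p$ for some $r\ge1$. Integrating against $\psi_p(-mx)$ over this set produces the factor $p^r$ and restricts $u$ to $-m+p^r\mathbb Z_p$. The result is $\zeta_p(1)\int_{\mathcal F_p}\kappa_p(\pi)\,d\widehat\mu(\pi)$. Finally, $\zeta_p(1)\kappa_p(\pi)=1/\mathcal L_\pi(1)$ by Lemma 3.2.

Taking $m=1$ also shows that the two definitions of $\delta_p$ agree for $f_p=1_{K_p}$. ∎

### 3.4. Proof of Theorem 1.1

We first check that $k(\mathcal F)$ exists. By (F3) we have $f(1)>0$. So $f$ is non-zero at the matrix (2.2) with $c=N$ and $u_2=-u_1=1$. The Fourier transform $H(\cdot,\cdot\,;N)$ is then not identically zero on the dense subset $\mathbb Q^2$ of $\mathbb A_{\rm fin}^2$. By Lemma 2.2, the greatest common divisor exists.

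Conjugation by $a(-1)$ gives $H(-m_1,-m_2;c)=H(m_1,m_2;c)$, so we may assume that $m_1,m_2>0$. Let $\mathcal G(h)$ be the right side of (1.3). It converges absolutely by (2.5) and Lemma 2.2, and
$$\mathcal G(h)\ll\int_{(0)}|s\,h(is)|\,|ds|+\int_{(3/8)}|s\,h(is)|\,|ds|. \tag{3.1}$$
Let $d\nu=w(\pi,f)\,d\pi$, which is a positive measure. For $h\in PW$, Propositions 2.1, 3.3 and 3.4 give
$$2\int_0^\infty\Big(\int h(t_\pi)\lambda_\pi(m_1)\overline{\lambda_\pi(m_2)}\,\mathcal W_{t_\pi}(y)^2\,d\nu\Big)\frac{dy}y=\mathcal G(h). \tag{3.2}$$

Fix $\vartheta\in PW$ that is non-negative on $\mathbb R$ and has integral $1$. For $h$ as in the theorem and $j\ge1$, set
$$h_j(t)=\int_{\mathbb R}h(t-r)e^{-(t-r)^2/j}\,j\vartheta(jr)\,dr.$$
The Fourier transform of $h_j$ is even, smooth and compactly supported, so $h_j\in PW$. In the strip $|\operatorname{Im}t|<\frac12$ we have $h_j\to h$ pointwise, and $h_j(t)\ll(1+|t|)^{-b}$ uniformly in $j$. By (3.1) and dominated convergence, $\mathcal G(h_j)\to\mathcal G(h)$.

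First take $m_1=m_2=1$ and $h(t)=(1+t^2)^{-b/2}$, so that $h_j\ge0$ on $\mathbb R$. After setting aside the finitely many non-real $t_\pi$, we may apply Tonelli's theorem in (3.2). By (F4) it gives $\int h_j(t_\pi)\,d\nu=\mathcal G(h_j)$. Fatou's lemma now yields
$$\int(1+|t_\pi|)^{-b}\,d\nu<\infty. \tag{3.3}$$

Return to general $m_1,m_2$ and $h$. The numbers $\lambda_\pi(m_i)$ are bounded uniformly in $\pi$ by (F2). Hence (3.3) allows us to apply Fubini's theorem in (3.2), which proves (1.3) for each $h_j$. Letting $j\to\infty$, with (3.3) as majorant, proves it for $h$. ∎

## 4. Test functions for supercuspidal representations

### 4.1. Background on $\varepsilon$-factors

We keep the notation of Theorem 1.2 and write $\psi=\psi_p$. The letter $\chi$ denotes a character of $\mathbb Q_p^\times$ with $\chi(p)=1$. We put $\chi_E=\chi\circ\operatorname{Nm}$ and $\varepsilon(\cdot)=\varepsilon(\frac12,\cdot,\psi)$. Three standard results are needed.

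**(E1) Local functional equation** [JL70, Thm. 2.18, Cor. 2.19]. In the Kirillov model,
$$\sigma(\omega(1))(\chi^{-1}\mathbf e)=\varepsilon(\sigma\otimes\chi)\,\chi\,1_{p^{-c(\sigma\otimes\chi)}\mathbb Z_p^\times}.$$
The numbers $c(\sigma\otimes\chi)$ and $\varepsilon(\sigma\otimes\chi)$ determine $\sigma$. Twisting by $\eta$ multiplies $\varepsilon(\sigma\otimes\chi)$ by $(-1)^{c(\sigma\otimes\chi)}$.

**(E2) Dihedral representations** [JL70, Thm. 4.7], [BH06, §§23, 33–34]. We have $\sigma_{\xi'}\simeq\sigma_\xi$ exactly when $\xi'$ is $\xi$ or its Galois conjugate $\xi^{-1}$. If $e_E$ is the ramification index, then $c(\sigma\otimes\chi)=\frac2{e_E}c(\xi\chi_E)+d$. Moreover $\varepsilon(\sigma\otimes\chi)=\gamma\,\varepsilon(\frac12,\xi\chi_E,\psi\circ\operatorname{Tr})$. Written as a Gauss integral with $\operatorname{vol}\mathcal O_E=1$, this says that
$$\gamma\,\xi(p)^kp^{k-d/2}\int_{\mathcal O_E^\times}\overline{\xi\chi_E}(u)\,\psi\Big(\frac{\operatorname{Tr}u}{p^k}\Big)du=\begin{cases}\varepsilon(\sigma\otimes\chi)&\text{if }c(\sigma\otimes\chi)=2k,\\0&\text{otherwise.}\end{cases} \tag{4.1}$$

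**(E3) Conductors of twists** [Tun78, Prop. 3.4]. Write $\sigma=\sigma_0\otimes\chi_0$, where $\sigma_0$ has least conductor among the twists of $\sigma$. Then $c(\sigma_0\otimes\chi)=\max(c(\sigma_0),2c(\chi))$ for all $\chi$. In particular,
$$2c(\chi)\le\max\big(c(\sigma),c(\sigma\otimes\chi)\big). \tag{4.2}$$

### 4.2. Cancellation in the family

**Lemma 4.1.** *For each $\chi$, the integer $r=c(\sigma'\otimes\chi)$ is the same for all $\sigma'\in\mathcal F_\xi$. If $r$ is even and $r\ge c(\sigma)$, then the numbers $\varepsilon(\sigma'\otimes\chi)$ with $\sigma'\in\mathcal F_\xi$ are equal. Otherwise their sum is zero.*

*Proof.* Suppose first that $p$ is odd or $E$ is ramified. By the last assertion of (E1), it suffices to show that $r$ cannot be both even and less than $c(\sigma)$. If it were, (E3) would give
$$c(\sigma)=2c(\chi_0),\qquad 2\le c(\sigma_0)\le c(\sigma)-2.$$
The contragredient $\sigma_0\otimes\chi_0^2$ of $\sigma_0$ has the same conductor as $\sigma_0$, so $2c(\chi_0^2)\le c(\sigma_0)$. For odd $p$ this is impossible, because $c(\chi_0)\ge2$ implies $c(\chi_0^2)=c(\chi_0)$.

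For $p=2$ we have $c(\chi_0)\ge5$, so $c(\chi_0^2)=c(\chi_0)-1$ and $c(\sigma_0)=c(\sigma)-2$. Every twist of $\sigma$ then has even conductor, and (E1) gives $\sigma\simeq\sigma\otimes\eta$. Since $E$ is ramified, (E2) forces $\xi^2=\eta\circ\operatorname{Nm}$, which is trivial on units. Every element of $1+4\mathfrak p_E$ is the square of a unit, so $c(\xi)\le5$. Hence $c(\sigma)\le5+d\le8$, contrary to hypothesis.

Now let $p=2$ and let $E$ be unramified, so that $c(\xi)=k_0\ge5$. Squaring maps $1+2^i\mathcal O_E$ onto $1+2^{i+1}\mathcal O_E$ for $i\ge2$, whence $c(\xi^2)=k_0-1$. In particular, the three representations $\sigma_{\xi\theta}$ are distinct.

Put $\rho=\xi\chi_E$ and $k=c(\rho)$. The quotient of $\rho$ by its Galois conjugate is $\xi^2$, so $k\ge k_0-1\ge2$. Thus every $\rho\theta$ has conductor $k$, and $r=2k$. There is an $\alpha\in\mathbb F_4^\times$ with
$$\rho(1+2^{k-1}z)=\psi(\operatorname{Tr}(\alpha z)/2)\qquad(z\in\mathcal O_E).$$
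Replace $u$ by $u(1+2^{k-1}z)$ in (4.1) and average over $z$. Only $u\equiv\alpha\pmod 2$ survives, so
$$\varepsilon(\sigma_{\xi\theta}\otimes\chi)=\overline{\theta(\alpha)}\,\varepsilon(\sigma\otimes\chi).$$
These three numbers are equal if $\alpha=1$, and they sum to zero otherwise. Finally, $\alpha=1$ exactly when $\alpha$ is Galois invariant. This means that $\xi^2$ is trivial on $1+2^{k-1}\mathcal O_E$, that is, $k\ge k_0$. ∎

### 4.3. Proof of Theorem 1.2

For $u\in\mathbb Z_p^\times$ and $r\in\mathbb Z$, set
$$\mathcal J_r(u)=\sum_{\chi:\ c(\sigma\otimes\chi)=r}\varepsilon(\sigma\otimes\chi)\chi(u).$$
This sum is finite by (4.2). The newvector of $\sigma$ is $\mathbf e$. Expanding $\sigma(n(x_2))\mathbf e$ in the functions $\chi^{-1}\mathbf e$ and applying (E1), we obtain
$$\Phi_\sigma\big(n(-x_1)\omega(p^{-r})n(x_2)\big)=\iint_{(\mathbb Z_p^\times)^2}\mathcal J_r(u_1u_2)\,\psi(x_2u_2-x_1u_1)\,d^\times u_1\,d^\times u_2. \tag{4.3}$$
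These elements, multiplied on the right by $a(\mathbb Z_p^\times)$, fill the big Bruhat cell. That cell is dense, so (4.3) determines $\Phi_\sigma$.

*The support.* Let $X$ be the set of elements of $G(\mathbb Q_p)$ that have a representative $g$ with unit determinant and $g_{21}\in p^{k_0}\mathbb Z_p$. It is open and closed. The argument in (4.3) lies in $X$ exactly when $r$ is even and $r\ge c(\sigma)$. Lemma 4.1 therefore gives
$$\Sigma:=\sum_{\tau\in\mathcal F_\xi}\Phi_\tau=|\mathcal F_\xi|\,\Phi_{\sigma'}1_X\qquad\text{for each }\sigma'\in\mathcal F_\xi. \tag{4.4}$$

We claim that $\Sigma$ is supported in $U$. Let $\Sigma(g)\ne0$, with $g$ a representative as above. By density we may assume that $g_{21}\neq0$, say $v_p(g_{21})=k\ge k_0$. By (4.2), the function $\mathcal J_{2k}$ is periodic modulo $p^k$. So (4.3) vanishes unless $x_1,x_2\in p^{-k}\mathbb Z_p$, and (2.2) gives $g_{11},g_{22}\in\mathbb Z_p$.

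Next, (E1) with $\chi=1$ shows that $\mathbf e$ is an eigenvector of $\omega(p^{-c(\sigma)})$ in each member of $\mathcal F_\xi$. Hence $\Sigma$ is invariant under conjugation by this element. The conjugate of $g$ thus lies in $X$, and its lower left entry is $-p^{c(\sigma)}g_{12}$. So $g_{12}\in p^{k_0-c(\sigma)}\mathbb Z_p$, which proves the claim. Since $U\subset X$, we may replace $X$ by $U$ in (4.4).

*The projector.* By Schur orthogonality, each $\sigma'\in\mathcal F_\xi$ satisfies
$$\|\Phi_{\sigma'}\|_2^2=\langle\Sigma,\Phi_{\sigma'}\rangle=|\mathcal F_\xi|\,\|\Phi_\sigma1_U\|_2^2.$$
Consequently
$$f_\xi=\sum_{\sigma'\in\mathcal F_\xi}\frac{\overline{\Phi_{\sigma'}}}{\|\Phi_{\sigma'}\|_2^2}.$$
By Schur orthogonality again, this function projects onto the newvector in each member of $\mathcal F_\xi$ and kills every other irreducible representation. It is bi-$a(\mathbb Z_p^\times)$-invariant and is supported in $U\subset a(p^{k_0})^{-1}K_pa(p^{k_0})$.

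*The Kloosterman sum.* We have $f_\xi=f_\xi(1)\overline{\Phi_\sigma}1_X$, so $H_p(m_1,m_2;p^k)=0$ for $k<k_0$. For $k\ge k_0$, Fourier inversion in (4.3) gives
$$H_p(m_1,m_2;p^k)=f_\xi(1)\,\zeta_p(1)^2\,\overline{\mathcal J_{2k}(m_1m_2)}$$
if $m_1,m_2\in\mathbb Z_p^\times$, and zero otherwise. By (4.2), we obtain $\mathcal J_{2k}(m)$ by multiplying (4.1) by $\chi(m)$ and summing over all $\chi$ modulo $p^k$. Orthogonality of characters then gives
$$\mathcal J_{2k}(m)=\frac{\gamma\,\xi(p)^kp^{-d/2}}{\zeta_p(1)}\sum_{\substack{u\in(\mathcal O_E/p^k\mathcal O_E)^\times\\ \operatorname{Nm}u\equiv m\ (p^k)}}\overline{\xi(u)}\,\psi\Big(\frac{\operatorname{Tr}u}{p^k}\Big).$$
Since $\xi(p)=\pm1$, this proves (1.4). ∎

*Remark.* The group $U$ is the one used in [HPY], except when $p$ and $c(\sigma)$ are both odd. In that case they restrict $\Phi_\sigma$ to a conjugate of $K_p$ containing $U$. The test function is the same, because $\Sigma=(1+\eta\circ\det)\Phi_\sigma$ equals $2\Phi_\sigma$ on that group and is supported in $U$.
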